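# Asynchronous SGD needs no delay bound: optimal nonconvex rates with a constant stepsize

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian, Huang, Li and Liu proved that asynchronous SGD has linear speedup on smooth nonconvex problems if all delays are bounded. We remove that hypothesis without changing the algorithm or assuming bounded gradients. The rate depends only on the number of gradients in progress at once. We then let the delays depend on the samples and determine the minimax complexity over all randomized algorithms. Plain constant-stepsize asynchronous SGD attains it. Finally, for lock-free shared memory, we show that this method's exact dependence on the duration of a read is a cube root.

## 1. Setting

Let $f$ be a function on a Euclidean space with $L$-Lipschitz gradient and $f(x_0)-\inf f\le\Delta$. A *job* is the computation of one stochastic gradient.

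In iteration $k=0,1,\dots$, some jobs $j$ start and read $x_k$; we write $r_j=k$. Then a set $A_k$ of $M$ started, unapplied jobs is applied; for these we write $w_j=k$. The update is algorithm AsySG-con of [1]:

$$x_{k+1}=x_k-\gamma\sum_{j\in A_k}g_j,\qquad g_j=G(x_{r_j};\xi_j).\tag{1}$$

Job $j$ is *outstanding* in iterations $r_j\le k\le w_j$. Its *delay* $w_j-r_j$ may be arbitrarily large. We assume only that **at most $C$ jobs are outstanding in any iteration**, so $C\ge M$.

For $M=1$, one can take $C$ to be the number of workers. If all delays are at most $T$, as in [1], one can take $C\le M(T+1)$. We write

$$N=MK,\qquad \mathcal G=\frac1K\sum_{k<K}\mathbb E\|\nabla f(x_k)\|^2 .$$

**Noise and scheduling.** The samples $\xi_j=(\alpha_j,\beta_j)$ are i.i.d. with independent components, and

$$G(x;\alpha,\beta)=\nabla f(x)+u(x;\alpha)+v(x;\alpha,\beta).$$

For some $q\in[2,\infty]$, and for all values of the variables not averaged over,

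$$\mathbb E_\alpha u=0,\quad \mathbb E_\beta v=0,\quad \mathbb E_\alpha\|u\|^2\le\sigma^2,\quad \mathbb E_\beta\|v\|^2\le\sigma^2,\quad (\mathbb E_\alpha\|u\|^q)^{1/q}\le\rho .\tag{2}$$

For $q=\infty$ the last condition means $\|u\|\le\rho$. It always holds with $(q,\rho)=(2,\sigma)$.

An adversarial scheduler starts jobs one at a time and chooses the sets $A_k$. It sees $\alpha_j$ just after job $j$ starts, and $\beta_j$ just after job $j$ is applied. It may use everything it has seen, together with independent randomness. There are three main special cases.

- **Sample-independent delays:** $\alpha$ is absent and $u=0$. This contains the setting of [1].
- **Fully sample-dependent delays:** $\beta$ is absent. For example, longer inputs take longer to process.
- **Federated learning:** $\alpha$ is a randomly drawn client with its own speed and objective, and $u=\nabla f_\alpha-\nabla f$.

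## 2. Previous and new results

### Previous results

Lian et al. [1] prove $\mathcal G\le4\sigma\sqrt{L\Delta/N}$ when $N\ge4M^2(T+1)^2L\Delta/\sigma^2$. The table lists later bounds on the number of gradients needed to reach gradient norm $\varepsilon$. They are for $M=1$, in units of $L\Delta/\varepsilon^2$, up to constants.

| Delays | Method and extra assumptions | Bound |
|---|---|---|
| Sample-independent | (1) [3] | $\sigma^2/\varepsilon^2+T$ |
| Sample-independent | (1) [4] | $\sigma^2/\varepsilon^2+\sqrt{CT}$ |
| Sample-independent | Discarding, reweighting, or delay-aware momentum [4–7] | $\sigma^2/\varepsilon^2+C$ |
| Sample-dependent | Stochastic gradients bounded by $G_{\max}$ [5, 7] | $\sigma^2/\varepsilon^2+C+CG_{\max}/\varepsilon$ |
| Federated, $q=\infty$, $\rho\le\sigma$ | (1), extra independence assumption [4] | $\sigma^2/\varepsilon^2+\sqrt{CT}+C\rho/\varepsilon$ |
| Federated, $q=\infty$, $\rho\le\sigma$ | Clipping, sub-Weibull noise, up to logarithms [8] | $\sigma^2/\varepsilon^2+C+C\sigma/\varepsilon$ |

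To my knowledge, $\sqrt{CT}$ is the best previous delay dependence for (1) without bounded gradients. Removing it motivates the 2026 clipping method [8]. Tyurin [12] asks for optimal complexities when computation times are correlated with the gradient noise.

### New results

Absolute constants have not been optimized.

**Theorem 1 (no delay bound).** Let $u=0$. For every $K\ge1$ and $0<\gamma\le1/(81LC)$,

$$\mathcal G\le\Big(1+3600\sqrt{\gamma LC}\Big)\Big(\frac{2\Delta}{\gamma N}+\gamma L\sigma^2\Big).$$

In particular, $\gamma=\min\{1/(81LC),\sqrt{\Delta/(LN\sigma^2)}\}$ gives

$$\mathcal G=O\Big(\frac{CL\Delta}{N}+\sigma\sqrt{\frac{L\Delta}{N}}\Big).$$

The second factor in the first display is the classical bound for serial SGD [2]. The conclusion of [1] therefore holds, with the same stepsize and the same constant 4, once $N$ exceeds an absolute constant times $C^2L\Delta/\sigma^2$.

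Theorem 1 replaces $\sqrt{CT}$ by $C$. For example, take two workers, no noise, and one gradient delayed for the whole run. The bound of [4] is then $O(K^{-1/2})$, and ours is $O(K^{-1})$. This is consistent with the maximum-delay lower bound in [9], which uses $T+1$ workers.

For the general model, put $q'=q/(q-1)$, with $q'=1$ if $q=\infty$, and

$$Q=\frac{\sigma^2}{\varepsilon^2}+C+C\min\Big\{\Big(\frac\rho\varepsilon\Big)^{q'},\frac{\sigma^2}{\varepsilon^2}\Big\}.$$

**Theorem 2 (sample-dependent delays).** Assume (2) and $0<\varepsilon^2\le L\Delta$. With $\gamma=1/(15000LQ)$, iteration (1) satisfies $\mathcal G\le\varepsilon^2$ for every scheduler whenever $N\ge10^6\,QL\Delta/\varepsilon^2$.

For the matching lower bound, a *general algorithm* has $C$ workers. It chooses its query points and its output $\hat x$ as arbitrary randomized functions of the answers received. We consider two cost models.

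- **Count model.** All workers are always busy, and the scheduler returns one answer at a time. The algorithm stops after $N$ answers, including any it ignores.
- **Time model.** Job $j$ takes time $t(\alpha_j)\ge1/2$, where $t$ is part of the instance and $\mathbb E\,t(\alpha)=1$. Workers may idle between jobs. The algorithm stops at time $N/C$.

**Theorem 3 (optimality).** There is an absolute $c>0$ with the following property. Let $\varepsilon^2\le10^{-6}L\Delta$ and $N\le c\,QL\Delta/\varepsilon^2$. In either model, in sufficiently high dimension, every general algorithm has an instance satisfying (2) on which

$$\mathbb P\big(\|\nabla f(\hat x)\|>2\varepsilon\big)\ge1/2.$$

In the time model, (1) with $M=1$ and busy workers makes $N$ updates by time $C^{-1}\sum_{j\le N+C}t(\alpha_j)$. This has mean $N/C+1$. So the optimal number of gradients is $\Theta(QL\Delta/\varepsilon^2)$, and the optimal time is $\Theta(QL\Delta/(C\varepsilon^2))$. This answers the question of [12] for identical workers with a given mean computation time.

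Fix the other parameters and let $\varepsilon\to0$. The largest $C$ for which any algorithm can guarantee linear speedup then has the following order.

| Noise visible to the scheduler | Largest $C$ |
|---|---|
| None | $N^{1/2}$ |
| Bounded | $N^{1/4}$ |
| Bounded $q$-th moment | $N^{(q-2)/(4q-4)}$ |
| Bounded variance only | $1$ |

**Shared memory.** Our last result concerns the lock-free implementation described in [1, §4.1], with $M=1$. A job reads the memory cells one at a time, obtaining $\hat x_j$. It computes $g_j=G(\hat x_j;\xi_j)$ and subtracts $\gamma g_j$ one cell at a time. Single-cell reads and subtractions are atomic.

The interleaving is arbitrary but independent of the samples, and $u=0$. At most $C$ jobs are active at once. At most $\tau$ jobs finish during the *read phase* of any job, while computing and writing may take arbitrarily long. Let $x_k$ be the memory content when the $k$-th job finishes, and put

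$$\chi=\max\{C,(C^2\tau)^{1/3}\}.$$

**Theorem 4 (inconsistent reads).**

(a) If $K\ge C$ and $\gamma\le1/(320L\chi)$, then $\mathcal G\le 22\Delta/(\gamma K)+220\gamma L\sigma^2$. Tuning $\gamma$ gives $\mathcal G=O(\chi L\Delta/K+\sigma\sqrt{L\Delta/K})$.

(b) Let $2\le C\le\tau\le K/4$. For every $\gamma>0$, there are a noiseless convex instance on $\mathbb R^2$ and an interleaving with $\mathcal G\ge2^{-14}\chi L\Delta/K$.

The best earlier dependence I know for dense lock-free updates is $\sqrt{CT}$. It was proved for strongly convex objectives with bounded gradient second moments [13].

**Scope.** For sample-independent delays, methods that discard gradients can exploit delay quantiles or individual worker speeds [9–11]. We do not improve those finer guarantees. The shared-memory theorem of [1] treats an idealized random-coordinate recursion, so it is not formally comparable with Theorem 4.

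## 3. A pathwise inequality

Earlier work uses the fact that few gradients are very stale overall [4–6]. We use a local form: in every block of iterations, few stale gradients are applied **and few are created**. The damage done by a stale gradient can then be charged to the blocks in which it was read and applied, however far apart they are. Blocks of length about $1/(\gamma L)$ have been used before for incremental gradient methods [16].

**Lemma 5.** Let $a,d,e,\nu\in[0,\infty)^R$ and $D\ge0$, and let $|\cdot|$ be the Euclidean norm. Suppose that

1. $|d|\le(|a|+|e|)/9$,
2. $|a|^2\le D^2+|e|^2$,
3. $|e|\le|a|/4+9|d|/8+|\nu|$.

Then $|a+d|^2\le11(D^2+|\nu|^2)$.

*Proof.* Conditions 1 and 3 give $7|e|\le3|a|+8|\nu|$. Condition 2 gives $|a|\le D+|e|$. Hence $|e|\le\frac34D+2|\nu|$ and $|a|\le\frac74D+2|\nu|$. By condition 1, $|a|+|d|\le2.1D+2.5|\nu|$. Cauchy–Schwarz finishes the proof. ∎

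Assume $\gamma\le1/(81LC)$, and set $H=\lfloor1/(9\gamma LM)\rfloor$ and $B=MH$. Since $1/(9\gamma LM)\ge9$,

$$\gamma LB\le\frac19,\qquad B\ge\frac1{10\gamma L}\ge8C.\tag{3}$$

*Block $b$* consists of iterations $bH,\dots,(b+1)H-1$. Exactly $B$ jobs are applied in it, and at most $B+C$ start in it. For $k$ in block $b$, let $A_{b,k}=A_{bH}\cup\dots\cup A_k$. With maxima over $k$ in block $b$, define

$$\zeta_j=g_j-\nabla f(x_{r_j}),\qquad m_b=\max_k\|\nabla f(x_k)\|,\qquad \nu_b=\frac1B\max_k\Big\|\sum_{j\in A_{b,k}}\zeta_j\Big\|.$$

**Lemma 6.** For every schedule, all vectors $\zeta_j$, and every $R\ge1$,

$$B\sum_{b<R}m_b^2\le\frac{22\Delta}\gamma+11B\sum_{b<R}\nu_b^2 .$$

*Proof.* Call a job *late* if it is applied in a later block than the one in which it starts. It is then outstanding in the last iteration of its starting block, and in the first iteration of the block where it is applied. So at most $C$ late jobs start in each block, and at most $C$ are applied in each block.

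Put $y_b=x_{bH}$ and

$$a_b=\|\nabla f(y_b)\|,\qquad d_b=L\max_{bH\le k\le(b+1)H}\|x_k-y_b\|,$$

$$s_b=\frac1B\sum_{\substack{j\text{ late,}\\ \text{applied in block }b}}\|\nabla f(x_{r_j})\|,\qquad e_b=d_b+\frac{a_b}8+s_b+\nu_b .$$

Then $m_b\le a_b+d_b$. Consider a job applied in block $b$. The quantity $\|\nabla f(x_{r_j})-\nabla f(y_b)\|$ is at most $d_b$ if the job is not late, and at most $\|\nabla f(x_{r_j})\|+a_b$ otherwise. Since $C\le B/8$, every $k$ in block $b$ satisfies

$$\Big\|\sum_{j\in A_{b,k}}\big(g_j-\nabla f(y_b)\big)\Big\|\le Be_b .\tag{4}$$

We check the conditions of Lemma 5.

*Condition 1.* By (4), $L\|x_{k+1}-y_b\|\le\gamma LB(a_b+e_b)$. Thus $d_b\le(a_b+e_b)/9$.

*Condition 2.* By (4), $y_{b+1}=y_b-\eta(\nabla f(y_b)+z)$ with $\eta=\gamma B\le1/L$ and $\|z\|\le e_b$. Smoothness gives

$$f(y_{b+1})-f(y_b)\le-\eta\langle\nabla f(y_b),\nabla f(y_b)+z\rangle+\frac\eta2\|\nabla f(y_b)+z\|^2=\frac\eta2\big(\|z\|^2-\|\nabla f(y_b)\|^2\big).\tag{5}$$

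Summing over $b$ gives condition 2 with $D^2=2\Delta/(\gamma B)$.

*Condition 3.* Use Cauchy–Schwarz in each block, then regroup the late jobs by their starting block:

$$|s|^2\le\frac C{B^2}\sum_{j\text{ late},\ w_j<RH}\|\nabla f(x_{r_j})\|^2\le\frac{C^2}{B^2}\sum_{b<R}m_b^2 .$$

Hence $|s|\le(|a|+|d|)/8$, which gives condition 3. Lemma 5 now proves the claim. ∎

## 4. Proofs of Theorems 1 and 2

We use Doob's inequality in the following form. For $n$ vector martingale differences with second moments at most $\sigma^2$, the largest squared norm of a partial sum has expectation at most $4n\sigma^2$.

Write $\zeta_j=u_j+v_j$ as in (2). The $v_j$ are martingale differences **in order of application**, because $\beta_j$ affects nothing until job $j$ is applied. The $u_j$ are martingale differences **in order of starting**, because the decision to start job $j$ and the point $x_{r_j}$ precede $\alpha_j$.

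### Proof of Theorem 1

Let $\Gamma=2\Delta/(\gamma N)+\gamma L\sigma^2$. Extend the run to $R=\lceil K/H\rceil$ full blocks, setting $\zeta_j=0$ for jobs applied in the extension. Doob's inequality gives $B^2\,\mathbb E|\nu|^2\le4N\sigma^2$. By Lemma 6 and (3),

$$Z:=B\,\mathbb E\sum_{b<R}m_b^2\le\frac{22\Delta}\gamma+440N\gamma L\sigma^2\le440N\Gamma.\tag{6}$$

This already gives $\mathcal G\le440\Gamma$. It remains to sharpen the leading constant.

Let $\bar g_k=M^{-1}\sum_{j\in A_k}\nabla f(x_{r_j})$. Since $\gamma LM\le1$, the calculation in (5), with the centered noise averaged out, gives

$$\mathbb Ef(x_{k+1})\le \mathbb Ef(x_k)+\frac{\gamma M}2\,\mathbb E\Big[\|\bar g_k-\nabla f(x_k)\|^2-\|\nabla f(x_k)\|^2+\gamma L\sigma^2\Big].$$

Summing and using Jensen's inequality,

$$\mathcal G\le\Gamma+\frac SN,\qquad S=\mathbb E\sum_{j:\,w_j<K}\|\nabla f(x_{w_j})-\nabla f(x_{r_j})\|^2 .$$

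Let $\vartheta=\sqrt{\gamma LC}\le1/9$ and $h=\lfloor C/(M\vartheta)\rfloor$. Then $h\le H$ and $\gamma LMh\le\vartheta$.

*Jobs with delay greater than $h$.* Such a job is outstanding throughout iterations $r_j,\dots,r_j+h$. For jobs starting in one block, these iterations lie in a window of length $2H$. So at most $2HC/(h+1)\le2\vartheta B$ such jobs start in any block. Symmetrically, at most $2\vartheta B$ are applied in any block. By $\|x-y\|^2\le2\|x\|^2+2\|y\|^2$, they contribute at most $8\vartheta Z$ to $S$.

*Jobs with delay at most $h$.* The term of job $j$ is at most

$$2L^2\gamma^2\Big(Mh\sum_{k=r_j}^{w_j-1}\sum_{i\in A_k}\|\nabla f(x_{r_i})\|^2+\Big\|\sum_{k=r_j}^{w_j-1}\sum_{i\in A_k}v_i\Big\|^2\Big).$$

Each $k$ occurs for at most $C$ jobs $j$, and at most $2B$ jobs $i$ start in each block. So the first terms in parentheses total at most $2MhCZ$ in expectation.

Now fix an iteration $w$. For each of the at most $M$ such jobs with $w_j=w$, the noise sum is a difference of two partial sums over the fixed window $\max(w-h,0),\dots,w-1$. By Doob's inequality, the largest squared norm of such a difference has expectation at most $16Mh\sigma^2$. These jobs therefore contribute at most

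$$2L^2\gamma^2Mh\,(2CZ+16N\sigma^2)\le4\vartheta^3Z+32\vartheta N\Gamma .$$

By (6), $S\le(3520+22+32)\vartheta N\Gamma\le3600\vartheta N\Gamma$. ∎

### Proof of Theorem 2

Replacing $(q,\rho)$ by $(2,\sigma)$ if necessary, assume that the minimum in $Q$ equals $(\rho/\varepsilon)^{q'}$. By (3), $1500Q\le B\le1667Q\le N$. Continue the run under any admissible schedule to $R=\lceil K/H\rceil$ full blocks. Then $RH\le2K$, and Lemma 6 gives

$$\mathcal G\le\frac{22\Delta}{\gamma N}+\frac{22}R\,\mathbb E|\nu|^2.\tag{7}$$

For each block $b$ we introduce four quantities.

- $V_b$ is the largest norm of a partial sum of the $v_j$ applied in block $b$. By Doob's inequality, $\mathbb EV_b^2\le4B\sigma^2$.
- $U_b$ is the largest norm of a partial sum of the $u_j$ started in block $b$, in starting order. Padded with zeros, these form $B+C$ martingale differences. So $\mathbb EU_b^2\le\frac92B\sigma^2$.
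- $X_b$ is the sum of the $C$ largest values $\|u_j\|^2$ in that padded list. By the Hölder and Jensen inequalities,
$$\mathbb EX_b\le C^{1-2/q}(B+C)^{2/q}\rho^2\le\tfrac98C^{1-2/q}B^{2/q}\rho^2.$$
- $X_b'$ is the sum of $\|u_j\|^2$ over the late jobs applied in block $b$. At most $C$ late jobs start in any block, so $\sum_{b<R}X_b'\le\sum_{b<R}X_b$.

The set $A_{b,k}$ is obtained from the jobs started in iterations $bH,\dots,k$ by removing at most $C$ unapplied jobs and adding at most $C$ late jobs. Hence

$$B\nu_b\le V_b+U_b+\sqrt{CX_b}+\sqrt{CX_b'} .$$

Minkowski's inequality gives

$$\Big(\frac{\mathbb E|\nu|^2}R\Big)^{1/2}\le\big(2+\sqrt{9/2}\big)\frac\sigma{\sqrt B}+\sqrt{9/2}\,\rho\Big(\frac CB\Big)^{1/q'} .$$

Since $(2+\sqrt{9/2})^2+9/2<22$, Cauchy–Schwarz and (7) yield

$$\mathcal G\le\frac{22\Delta}{\gamma N}+484\Big(\frac{\sigma^2}B+\rho^2\Big(\frac CB\Big)^{2/q'}\Big).$$

The first term is at most $\varepsilon^2/3$. Each term in parentheses is at most $\varepsilon^2/1500$, because $B\ge1500Q$ and $q'\le2$. Hence $\mathcal G\le\varepsilon^2$. ∎

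## 5. Proof of Theorem 3

We use the chain function and compression map of Carmon et al. [14], and a variant of the Bernoulli oracle of Arjevani et al. [15]. Related depth arguments appear in [10, 17], and the exponent $q'$ appears for heavy-tailed noise in [18]. The new ingredient is a schedule that withholds the informative samples.

### The chain function

Let $\Psi(t)=\exp(1-(2t-1)^{-2})$ for $t>1/2$, and $\Psi(t)=0$ otherwise. Let $\Phi(t)=\sqrt e\int_{-\infty}^te^{-s^2/2}ds$. On $\mathbb R^n$ define

$$F(z)=-\Psi(1)\Phi(z_1)+\sum_{i=2}^n\big[\Psi(-z_{i-1})\Phi(-z_i)-\Psi(z_{i-1})\Phi(z_i)\big].$$

We quote the following facts from [14] and [15, Lemma 2].

- $F(0)-\inf F\le12n$.
- $\nabla F$ is $152$-Lipschitz and $\|\nabla F\|_\infty\le23$.
- If $|z_n|<1$, some index $i$ has $|z_i|\le1$ and $|\partial_iF(z)|\ge1$.

Let $\operatorname{prog}(z)$ be the last index with $|z_i|>1/2$, or $0$ if there is none. Let $z^{[l]}$ be $z$ with all coordinates after the $l$-th set to zero.

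The formula for $F$ shows that $\partial_iF$ depends only on $z_{i-1},z_i,z_{i+1}$. It also shows that if $\operatorname{prog}(z)\le l$, then $\nabla F(z)=\nabla F(z^{[l+1]})$, and this vector is supported on the first $l+1$ coordinates.

For $\theta\sim\mathrm{Bernoulli}(p)$, put

$$g^0(z)=(\nabla F(z))^{[\operatorname{prog}(z)-1]},\qquad \hat g(z,\theta)=g^0(z)+\frac\theta p\big(\nabla F(z)-g^0(z)\big).$$

This estimator is unbiased, and $\|\nabla F-g^0\|\le23\sqrt2$. Moreover,

$$\operatorname{prog}(z)\le l\quad\Longrightarrow\quad\hat g(z,\theta)=\big(\hat g(z^{[l+\theta]},\theta)\big)^{[l+\theta]}.\tag{8}$$

### Hiding the coordinates

Split $\mathbb R^{mn}$ into $n$ groups of $m$ coordinates. Let $U_i$ have independent uniform entries $\pm m^{-1/2}$ on group $i$ and zeros elsewhere, independently for each $i$. The matrix $U=(U_1,\dots,U_n)$ has orthonormal columns. Define

$$\Lambda=230\sqrt n,\qquad\lambda=\sqrt{1+\|x\|^2/\Lambda^2},\qquad\pi(x)=x/\lambda,\qquad z=U^\top\pi(x).$$

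Then $\|\pi\|\le\Lambda$. The Jacobian of $\pi$ is $J=\lambda^{-1}I-\lambda^{-3}xx^\top/\Lambda^2$, and $\|J\|\le1/\lambda$. Differentiating and using $\|x\|\le\lambda\Lambda$ shows that $J$ is $6/\Lambda$-Lipschitz. Set

$$f_U(x)=F(z)+\|x\|^2/10,\qquad G_U(x;\theta)=JU\hat g(z,\theta)+x/5 .$$

Then $G_U$ is unbiased for $\nabla f_U$, and $f_U(0)-\inf f_U\le12n$. The gradient of $f_U$ is Lipschitz with constant $152+0.6+0.2\le153$. We claim that

$$|z_n|<1\quad\Longrightarrow\quad\|\nabla f_U(x)\|>1/2 .\tag{9}$$

If $\|x\|\ge\Lambda/2$, then $\|\nabla f_U(x)\|\ge23\sqrt n\,(1-2/\sqrt5)>1/2$. Otherwise $\lambda\le\sqrt5/2$. Take the index $i$ from the third quoted fact. Since $|\langle z,\nabla F\rangle|\le\Lambda^2/10$,

$$|\langle U_i,\nabla f_U(x)\rangle|=\Big|\frac{\partial_iF-z_i\langle z,\nabla F\rangle/\Lambda^2}\lambda+\frac{\lambda z_i}5\Big|\ge\frac{0.9}\lambda-\frac\lambda5>\frac12 .$$

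This proves (9).

### Levels

Maintain a *level* $\ell$, initially $0$. Job $j$ is labelled with the level $\ell_j$ at which it starts. When it returns, replace $\ell$ by $\max(\ell,\ell_j+\theta_j)$. Label the output with the final level $\ell_{\rm fin}$. The schedules below use only labels, bits and start times.

Consider a modified run in which job $j$ is answered using the right side of (8), with $l=\ell_j$. That answer involves only the first $\ell_j+\theta_j$ columns of $U$. So the modified run does not involve $U_i$ until the level reaches $i$.

Fix $i$, and let $x$ be the $j$-th query or the output of the modified run. By Chebyshev's inequality,

$$\mathbb P\big(x\text{ has label}<i\text{ and }|\langle U_i,\pi(x)\rangle|>1/2\big)\le4\Lambda^2/m .$$

In both models the number of queries is bounded independently of $m$. So for large $m$, with probability at least $3/4$, every query and the output have $\operatorname{prog}(z)$ at most their label. On this event, (8) and induction show that the true and modified runs coincide. By (9) and Markov's inequality, with $\ell_{\rm fin}$ taken in the modified run,

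$$\mathbb E\,\ell_{\rm fin}\le n/4\quad\Longrightarrow\quad\mathbb P\big(\|\nabla f_U(\hat x)\|>1/2\big)\ge1/2 .\tag{10}$$

By averaging, the conclusion then holds for some fixed $U$.

### Scaling

Take $x_0=0$, $s=612\varepsilon/L$ and $n=\lfloor L\Delta/(30000\varepsilon^2)\rfloor\ge33$. Use

$$f(x)=\frac{Ls^2}{153}f_U(x/s),\qquad G(x;\theta)=4\varepsilon\,G_U(x/s;\theta).$$

This $f$ is $L$-smooth with initial gap at most $\Delta$. The threshold $1/2$ in (10) becomes $2\varepsilon$.

The noise is $\theta/p-1$ times a vector of norm at most $150\varepsilon$. It vanishes if $p=1$. In general its $L^2$ norm is at most $300\varepsilon p^{-1/2}$, and its $L^q$ norm is at most $300\varepsilon p^{-1/q'}$. Define

$$\frac1{p_1}=\max\Big\{1,\min\Big\{\Big(\frac\rho{300\varepsilon}\Big)^{q'},\Big(\frac\sigma{300\varepsilon}\Big)^2\Big\}\Big\},\qquad\frac1{p_2}=\max\Big\{1,\Big(\frac\sigma{300\varepsilon}\Big)^2\Big\}.$$

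Then $\max\{C/p_1,1/p_2\}\ge Q/270000$. For a small enough absolute $c$, one of the following two cases applies.

**Case 1: $N\le n/(8p_2)$.** Take $p=p_2$ and hide the bit from the scheduler by setting $\beta=\theta$. Then (2) holds. Use first-in-first-out order in the count model, and $t\equiv1$ in the time model. At most $N$ answers arrive, so $\mathbb E\ell_{\rm fin}\le pN\le n/4$.

**Case 2: $N\le nC/(8p_1)$.** Take $p=p_1$ and show the bit to the scheduler by setting $\alpha=\theta$. Again (2) holds.

In the count model, the scheduler returns a job that does not raise the level whenever there is one. The level can then rise from $l$ only when all $C$ outstanding jobs have label $l$ and bit $1$. Hence $C\ell_{\rm fin}\le\sum_{j\le N+C}\theta_j$, and $\mathbb E\ell_{\rm fin}\le pN/C+1\le n/4$.

In the time model, take $t(\theta)=\frac12+\frac\theta{2p}$, which has mean $1$. Raising the level requires a job with bit $1$ that started at the current level. This takes time at least $1/(2p)$, so $\ell_{\rm fin}\le2pN/C\le n/4$.

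In each case (10) completes the proof. ∎

## 6. Proof of Theorem 4

### Upper bound

Condition on the interleaving. Write $\|Y\|_2=(\mathbb E\|Y\|^2)^{1/2}$ and $\zeta_j=g_j-\nabla f(\hat x_j)$. Ordered by the ends of their read phases, the $\zeta_j$ are martingale differences. So for deterministic coordinate projections $P_j$,

$$\Big\|\sum_jP_j\zeta_j\Big\|_2^2=\sum_j\|P_j\zeta_j\|_2^2.\tag{11}$$

Let $B=\lfloor1/(9\gamma L)\rfloor$, so that $B\ge1/(10\gamma L)\ge32\chi$. Block $b$ is now the time interval between completions number $bB$ and $(b+1)B$. Put $y_b=x_{bB}$.

Extend the run to $R=\lceil K/B\rceil$ full blocks. In the extension, finish pending reads immediately, and give new jobs instantaneous reads and zero noise. At most $K+C\le2K$ jobs are noisy. We ignore jobs that write nothing in these blocks.

Call a job *internal* if it starts and finishes in one block, and *crossing* otherwise. Each block has between $B-C$ and $B$ internal jobs. At most $2C$ crossing jobs meet it, and at most $C$ start in it.

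Let $P_{j,b}$ project onto the cells that job $j$ writes during block $b$. A *view* of block $b$ is a vector formed by reading each cell at some deterministic moment of the block, endpoints included. Define

$$a_b=\|\nabla f(y_b)\|_2,\qquad d_b=L\max_{\text{views }y}\|y-y_b\|_2,$$

$$s_b=\frac1B\sum_{j\text{ crossing}}\|P_{j,b}\nabla f(\hat x_j)\|_2,\qquad \nu_b^2=\frac1{B^2}\sum_j\|P_{j,b}\zeta_j\|_2^2,$$

and $e_b=d_b+a_b/8+s_b+\nu_b$. Note that $|\nu|^2\le2K\sigma^2/B^2$. We check the conditions of Lemma 5.

*Condition 1.* Every view equals $y_b-\gamma\sum_jP_jg_j$ for deterministic projections $P_j\le P_{j,b}$. The point read by an internal job is itself a view. With (11), this gives

$$d_b\le\gamma LB(a_b+d_b+s_b+\nu_b)\le(a_b+e_b)/9.$$

*Condition 2.* Internal jobs of block $b$ have $P_{j,b}=I$. Thus $y_{b+1}=y_b-\gamma B(\nabla f(y_b)+z)$ with $\|z\|_2\le e_b$. Taking expectations in (5) and summing gives condition 2 with $D^2=2\Delta/(\gamma B)$.

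*Condition 3.* A read phase meets at most $\kappa=\tau/B+2$ blocks. Suppose that of job $j$ meets blocks $b_0,\dots,b_1$. Let $y^{(b)}$ be the view obtained by moving each of the job's read times to the nearest moment of block $b$. Telescoping in each coordinate gives $\hat x_j-y_{b_0}=\sum_{b=b_0}^{b_1}(y^{(b)}-y_b)$. Therefore

$$\|\nabla f(\hat x_j)\|_2\le a_{b_0}+\sum_{b=b_0}^{b_1}d_b .$$

For fixed $j$, the projections $P_{j,b}$ have disjoint supports. Cauchy–Schwarz and the counts of crossing jobs give

$$|s|\le\frac{\sqrt{2C}}B\Big(\sum_{j\text{ crossing}}\|\nabla f(\hat x_j)\|_2^2\Big)^{1/2}\le\frac{\sqrt{2C}}B\big(\sqrt C\,|a|+\sqrt{2C\kappa}\,|d|\big)\le\frac{|a|+|d|}8 .$$

The last step uses $C^2\kappa/B^2\le32^{-3}+2\cdot32^{-2}<1/256$. This proves condition 3.

Each $x_k$ is a view of its block. Lemma 5 therefore gives

$$\mathcal G\le\frac BK|a+d|^2\le\frac{22\Delta}{\gamma K}+\frac{22\sigma^2}B\le\frac{22\Delta}{\gamma K}+220\gamma L\sigma^2 .$$

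### Lower bound

Here $\chi^3=C^2\tau$ and $\chi\le\tau\le K/4$.

**Large steps: $\gamma LC\ge4$.** Take $f(x)=L\|x\|^2/2$ with $f(x_0)=\Delta$. Repeatedly let $C$ jobs read the same point $x$ and then write in turn. This produces the points $(1-i\gamma L)x$ for $0\le i\le C$. The factor has absolute value below $1$ only if $0<i<C/2$. So at least half the iterates in every complete group have norm at least $\|x_0\|$. Complete groups cover at least half the run, so $\mathcal G\ge L\Delta/2$.

For the remaining cases, $\gamma LC<4$. Write the two cells as $x^1,x^2$, and put $y=(x^1+x^2)/\sqrt2$ and $z=(x^1-x^2)/\sqrt2$. Start at the origin and take

$$f=\phi(y)+\frac\mu2z^2,\qquad\mu=\frac L8,\qquad g=\Big(\frac\Delta{\gamma K+1/(2L)}\Big)^{1/2} .$$

Here $\phi'=-g$ on $(-\infty,\gamma gK]$. Beyond that point, $\phi'$ rises with slope $L$ to zero and then stays zero. This $f$ is convex and $L$-smooth, with initial gap $\Delta$.

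**Small steps: $\gamma\mu\le1/\chi$.** A serial run has $\mathcal G=g^2\ge\chi L\Delta/(9K)$.

**Intermediate steps: $1/\chi<\gamma\mu<1/(2C)$.** Now $g^2\ge\Delta/(2\gamma K)$. Repeat the following cycle.

1. $C-1$ jobs read the first cell.
2. The remaining worker performs $\tau$ serial steps.
3. The $C-1$ jobs all read the second cell, and then write in turn.

Put $D=\gamma g\tau$, $\omega=(1-\gamma\mu)^\tau\le1/2$ and $A=\gamma\mu(C-1)/2\le1/4$.

Suppose a cycle starts at $(y,z)$ with $0\le z\le2AD$. The serial steps lead to $(y+D,\omega z)$, and the slow jobs read

$$\hat y=y+\frac{D+(1-\omega)z}2\le y+D,\qquad\hat z=\frac{(1+\omega)z-D}2 .$$

Thus every job within the horizon evaluates $\phi'$ where it equals $-g$. The next cycle starts with

$$z'=\psi z+AD,\qquad\psi=\omega-A(1+\omega)\in[-1/4,1/2].$$

By induction, every cycle after the first starts with $z\in[AD/2,2AD]$. The squared gradient norms along its serial steps sum to at least

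$$\mu^2\Big(\frac{AD}2\Big)^2\sum_{i<\tau}(1-\gamma\mu)^{2i}\ge\frac{3\mu A^2D^2}{32\gamma}.$$

A cycle contains at most $2\tau$ completions. So there are at least $\lfloor K/(2\tau)\rfloor-1\ge K/(6\tau)$ complete cycles after the first. Using $A\ge\gamma\mu C/4$,

$$\mathcal G\ge\frac{\mu A^2D^2}{64\gamma\tau}\ge\frac{(\gamma\mu)^3\chi^3g^2}{1024}\ge\frac{(\gamma\mu)^2\chi^3\mu\Delta}{2048K}\ge\frac{\chi L\Delta}{2^{14}K}.\qquad∎$$
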